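# Only the Signs Matter: A Short Proof of Constant Regret for Online Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera and Banerjee proved that a re-solve-and-threshold policy for Online Packing with finitely many types has expected regret independent of the horizon and the budgets. Their proof and its later refinements rest on the Lipschitz continuity of optimal solutions of linear programs. We give a proof that needs only LP duality. We subtract the fluid dual prices from the hindsight dual prices and observe that only the signs of the resulting price changes matter. There are finitely many sign patterns, so a costly decision forces a large forecast error. The argument takes about a page, keeps the policy and the quadratic tail condition, and extends to Online Matching and Online Allocation.

## 1. Introduction

An airline selling seats, or a data center admitting jobs, must answer each request before it knows which requests will follow. A natural rule is to replace future demand by its mean, solve the resulting *fluid* linear program (LP), and treat the current request as that solution treats most requests of its type. Vera and Banerjee [14] call this rule the Fluid Bayes Selector. They proved that its expected loss against the hindsight optimum is bounded by a constant.

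Their explanation is that the fluid and hindsight LPs have nearby optimal solutions, a fact imported from a theorem of Mangasarian and Shiau [10]. That theorem carries the main difficulty, which suggests a question: *how much LP theory does constant regret require?* We show that duality is enough.

### 1.1 Our Contributions

1. *Technical.* One elementary lemma (Lemma 1) says both how much a decision can lose and when it can lose anything. Its proof constructs no nearby solution, and uses no error bound, circuit decomposition or basis.
2. *Probabilistic.* Given the lemma, the general regret bound is the sum of a series. The multinomial bound needs only a fourth moment.

Together these prove the main result of [14].

**Theorem 1 (Informal; Vera and Banerjee).** *In Online Packing with finitely many types, if demand forecasts satisfy a quadratic tail bound, the Fluid Bayes Selector has regret bounded independently of the horizon and the budgets, both in expectation and with high probability.*

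**Organization of the paper.** Section 2 gives the model. The whole proof consists of Section 3 and the proof of Theorem 2 in Section 4. Section 5 treats matching and bundles. The appendix, which the proof does not use, sharpens the constants.

### 1.2 Related Work

**Constant regret.** Arlotto and Gurvich [1] obtained constant regret for the multi-secretary problem. Bumpensanti and Wang [3] obtained it for packing with Poisson arrivals, using a different policy. The policy, the tail condition and the theorem studied here are from [14]. So is the decomposition of regret into one-period losses, called *compensated coupling* there. We use it in the LP form of Vera, Banerjee and Gurvich [15], where it is a telescoping sum. That paper and the recent work of Li and Zhang [8] again control the losses through [10]. Banerjee and Freund [2] extend the approach to other objectives.

**Dual prices in online allocation.** Dual prices are a standard tool for bounding losses when types are continuous; see Li and Ye [9] and Jiang, Ma and Zhang [7]. Those analyses estimate how fast prices converge and give bounds of logarithmic type. We need no convergence estimate.

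**LP proximity.** Lemma 1 is a relative of Tardos's variable-fixing principle [13]. Dadush, Natura and Végh [5, Corollary 3.5] derive such a statement from a proximity theorem in the tradition of Cook et al. [4]. Replacing a real vector by an integer one with the same signs against given vectors is also an old device; see Frank and Tardos [6]. Our contribution is to apply its most elementary form to a difference of dual solutions, which makes the proximity step unnecessary.

## 2. Problem Setting and Overview of Results

### 2.1 The Online Packing Problem

There are $d$ resources, with budgets $B\in\mathbb N^d$, and $n$ request types. Accepting a request of type $j$ earns $r_j\ge0$ and consumes the column $A_j$ of a matrix $A\in\mathbb N^{d\times n}$. Time counts down, $t=T,\dots,1$. In period $t$ the remaining budget is $B^t$, and a request of type $\theta^t$ is accepted or rejected irrevocably. Put
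$$r_{\max}=\max_j r_j,\qquad \alpha=\max\{1,\ \max_j\|A_j\|_1\}.$$
For binary $A$ we have $\alpha\le d$. Unit vectors are written $e_k$, and a prime denotes transposition.

### 2.2 Arrival Processes

Let $Z_j(t)$ count the type-$j$ arrivals in periods $t,\dots,1$, and let $\mu(t)=\mathbb E[Z(t)]$. Let $p_j>0$ be an upper bound on $\mathbb P[\theta^t=j]$ for all $t$. Arrivals are *multinomial* if they are independent and $\mathbb P[\theta^t=j]=p_j$. In general they may be dependent and non-stationary.

**Definition 1 (All-Time Deviation [14]).** Given a norm on $\mathbb R^n$ and $\kappa>0$, define the events
$$E_j(t)=\Big\{\|Z(t)-\mu(t)\|\ge\frac{\mu_j(t)}{2\kappa}\Big\}.$$
The process satisfies All-Time Deviation if there are $c_j\ge0$ and $\tau_j\in\mathbb N$ such that $\mathbb P[E_j(t)]\le c_j/t^2$ for all $j$ and all $t>\tau_j$.

### 2.3 The Offline Benchmark

We write the packing LP in equality form. Its matrix $H$ has $d+n$ rows and the following columns.

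| Meaning | Column | Reward |
|---|---|---|
| accept type $j$ (column number $j$) | $(A_j,e_j)$ | $r_j$ |
| reject type $j$ | $(0,e_j)$ | $0$ |
| leave a unit of resource $i$ unused | $(e_i,0)$ | $0$ |

Columns of the first two kinds are *actions*. Extend $r$ by zeros to all columns. For a nonnegative vector $h=(b,z)$ of budgets and demands, LP duality gives
$$V(h):=\max\{r'x: Hx=h,\ x\ge0\}=\min\{\pi'h:\ \pi'H\ge r'\}.$$
The regret $\mathrm{Reg}$ is $V(B,Z(T))$ minus the reward collected online. Since $V$ is at least the integer hindsight optimum, our bounds also hold against that benchmark.

### 2.4 Overview of our Approach

If an action favored by the fluid LP loses value in hindsight, then the difference of the two dual solutions is a direction in which the forecast was badly wrong. That difference depends on the rewards and may be tiny. We therefore replace it by an integer vector from a finite list that depends only on $A$.

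## 3. Dual Prices and Their Signs

The *sign pattern* of $u\in\mathbb R^{d+n}$ records, for each column $H_k$, whether $u'H_k$ is positive, zero or negative. There are finitely many patterns. Every pattern that occurs is attained by an integer vector: rational points are dense in the subspace defined by its zeros, the other conditions are open, and denominators can be cleared.

**Definition 2.** Fix one integer *representative* of each sign pattern. Given a norm on $\mathbb R^n$, let $\kappa=\kappa(A)\ge1$ be any number such that $v'(0,w)\le\kappa\|w\|$ for all representatives $v$ and all $w\in\mathbb R^n$.

**Lemma 1 (One-Period Loss).** *Let $g=(b,z)\in\mathbb N^{d+n}$, let $a$ be an action with $H_a\le g$, and put*
$$\ell=V(g)-r_a-V(g-H_a).$$

1. *We have $\ell\le\alpha r_{\max}$.*
2. *Let $x$ be optimal for $h=(b,\mu)$, where $\mu\ge0$. If $x_a\ge1$ and $\ell>0$, then $x_a\le\kappa\|z-\mu\|$.*

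*Proof.* Let $y$ and $\pi^*=(\lambda^*,\beta^*)$ be primal and dual optimal for $g-H_a$. Since $V(g)\le\pi^{*\prime}g$,
$$\ell\le\pi^{*\prime}H_a-r_a.\tag{1}$$
We may cap each $\lambda^*_i$ at $r_{\max}$ and each $\beta^*_j$ at $r_j$. This does not raise the dual objective, and it preserves feasibility because $\pi^*\ge 0$ and the nonzero entries of $A$ are at least $1$. The right side of (1) is then at most $\|A_j\|_1r_{\max}$ if $a$ accepts type $j$, and at most $r_j$ if $a$ rejects it. This proves part 1.

For part 2, let $\pi$ be dual optimal for $h$, and put $u=\pi^*-\pi$. By complementary slackness,
$$u'H_k=\pi^{*\prime}H_k-r_k\ge0\ \text{ if }x_k>0,\qquad u'H_k=r_k-\pi'H_k\le0\ \text{ if }y_k>0.\tag{2}$$
From (1), and from $V(g)\le\pi'g=\pi'Hy+r_a$, we get
$$\ell\le u'H_a\qquad\text{and}\qquad \ell\le \pi'Hy-r'y=-u'Hy.\tag{3}$$
As $\ell>0$, we have $u'H_a>0$, and $u'H_k<0$ for some $k$ with $y_k>0$.

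These two facts and the inequalities in (2) concern only signs, so they also hold for the representative $v$ of the pattern of $u$. Hence $v'H_a>0$ and $v'Hy<0$. Both numbers are integers, because $Hy=g-H_a$. Therefore
$$\kappa\|z-\mu\|\ \ge\ v'(h-g)\ =\ v'H(x-e_a)-v'Hy\ \ge\ (x_a-1)+1.\tag{4}$$
This proves part 2. ∎

## 4. Regret Guarantees for Online Packing

> **Algorithm 1: Fluid Bayes Selector [14].** For $t=T,\dots,1$:
>
> 1. Compute any optimal solution $x^t$ for $(B^t,\mu(t))$.
> 2. On seeing $\theta^t=j$, accept if $x^t_j\ge\mu_j(t)/2$ and $A_j\le B^t$. Otherwise reject.

### 4.1 Online Packing with General Arrivals

**Theorem 2.** *Let $\kappa=\kappa(A)$ be as in Definition 2. For all $T$ and $B$, Algorithm 1 has $\mathbb E[\mathrm{Reg}]\le\alpha r_{\max}M$, with $M$ as follows.*

1. *For multinomial arrivals, with $\kappa$ taken for the Euclidean norm, $M=48\kappa^2\sum_j1/p_j$.*
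2. *For arrivals satisfying All-Time Deviation, in any norm and with the corresponding $\kappa$, $M=\sum_j\big(p_jc_j+\max\{2,p_j\tau_j\}\big)$.*

*Proof.* Let $a_t$ be the action taken in period $t$, and let $g^t=(B^t,Z(t))$. Then $g^{t-1}=g^t-H_{a_t}$ and $V(g^0)=0$, so
$$\mathrm{Reg}=\sum_{t=1}^T\ell_t,\qquad \ell_t=V(g^t)-r_{a_t}-V(g^{t-1}).$$
Suppose $\theta^t=j$ and $\mu_j(t)\ge2$. The accept and reject entries of type $j$ in $x^t$ sum to $\mu_j(t)$, and $x^t_j\ge1$ implies $A_j\le B^t$. So the action taken has $x^t_{a_t}\ge\mu_j(t)/2\ge1$. By Lemma 1, $\ell_t>0$ then implies $E_j(t)$. Thus, on every sample path,
$$\mathrm{Reg}\le\alpha r_{\max}\sum_jN_j,\qquad N_j=\#\big\{t:\ \theta^t=j,\text{ and }\big(\mu_j(t)<2\text{ or }E_j(t)\text{ occurs}\big)\big\}.\tag{5}$$

*General arrivals.* Let $t_j$ be the largest $t\in\{0,\dots,T\}$ with $t\le\tau_j$ or $\mu_j(t)<2$. Periods $t\le t_j$ contribute at most $\mu_j(t_j)\le\max\{2,p_j\tau_j\}$ to $\mathbb E[N_j]$. Every other period has $t>\tau_j$ and $p_jt\ge\mu_j(t)\ge2$. Together these contribute at most $\sum_{t\ge2/p_j}c_j/t^2\le p_jc_j$.

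*Multinomial arrivals.* Given $\theta^t=j$, we have $Z(t)-\mu(t)=(e_j-p)+Y$, where $Y$ is a sum of $t-1$ independent centered vectors of length at most $\sqrt2$. In the expansion of $\|Y\|^4$, a term has mean zero unless its indices pair up. At most $3(t-1)^2$ terms remain, each at most $4$. By the triangle inequality, the conditional $L^4$ norm of $\|Z(t)-\mu(t)\|$ is at most $\sqrt2+2\sqrt{t-1}\le\sqrt{6t}$. Markov's inequality gives
$$\mathbb P[E_j(t)\mid\theta^t=j]\le(s_j/t)^2,\qquad s_j=24\kappa^2/p_j^2.$$
Periods with $\mu_j(t)<2$ have $t\le s_j$. Hence
$$\mathbb E[N_j]\le p_j\int_0^\infty\min\{1,(s_j/t)^2\}\,dt=2p_js_j=48\kappa^2/p_j.\qquad∎$$

**Remark 1 (The original statement).** Theorem 3 of [14] asserts the bound $d\,r_{\max}M$ for a constant $\kappa(A)$, with
$$M\le103\kappa^2\sum_j1/p_j\qquad\text{and}\qquad M\le\sum_jp_j\big(2c_j+\max\{\tau_j,\tilde\tau_j\}\big)$$
in the two cases, where $\mu_j(\tilde\tau_j)\ge2$. Both bounds on $M$ follow from Theorem 2, since $p_j\tilde\tau_j\ge2$. The factor $d$ is derived in [14, Example 3] for binary $A$, where $\alpha\le d$. For general integer matrices, $\alpha$ takes its place.

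**Remark 2 (The constant $\kappa$).** In [14], $\kappa$ is a Lipschitz constant that is only asserted to exist. Every sufficiently large number serves both there and in Definition 2, whatever $r$, $B$ and $T$ are. The appendix compares the sizes of the two constants.

### 4.2 High-Probability Regret Bounds

The tail bounds of [14, Proposition 3] follow as well.

**Proposition 1.** *Assume All-Time Deviation. Let $m\le T$ be an integer with $m\ge\tau_j$ and $\mu_j(m)\ge2$ for all $j$. Then $\mathbb P[\mathrm{Reg}>m\,r_{\max}]\le\frac1m\sum_jc_j$. For multinomial arrivals, this probability decays exponentially in $m$, uniformly in $T$ and $B$.*

*Proof.* We have $\sum_{t\le m}\ell_t\le V(g^m)\le m\,r_{\max}$. A larger regret requires $\ell_t>0$ for some $t>m$, and hence one of the events $E_j(t)$ with $t>m$. A union bound gives the first claim. In the multinomial case, Hoeffding's inequality in each coordinate gives $\mathbb P[E_j(t)]\le2n\,e^{-tp_j^2/(2n\kappa^2)}$ for the Euclidean norm. ∎

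**Remark 3 (Poisson arrivals).** For Poisson arrivals with rates $\nu_j>0$, sum over arrival times and use $\mu(t)=\nu t$. The pathwise bound (5) is unchanged. By the Mecke formula, the expected number of arrivals counted in $N_j$ with time to go above $s\ge2/\nu_j$ is at most
$$\int_s^\infty\nu_j\,\mathbb P\big[\|Z(t)+e_j-\nu t\|\ge\nu_jt/(2\kappa)\big]\,dt.$$
The Poisson Chernoff bound makes this exponentially small in $s$, so the expected regret is bounded. If no type has such an arrival, then $\mathrm{Reg}\le r_{\max}\|Z(s)\|_1$. Taking $s=m/(2\|\nu\|_1)$ gives an exponential tail in $m$.

## 5. Regret Guarantees for Online Matching and Online Allocation

In Online Allocation, type $j$ may receive any one bundle from a nonempty finite set $S_j$. Bundle $s$ consumes $A_s\in\mathbb N^d$ and earns $r_{sj}\in[0,r_{\max}]$. Online Matching is the case of single-item bundles.

Give $H$ one column $(A_s,e_j)$ for each $s\in S_j$, and define $\kappa$ from this matrix. Let $\alpha$ be the largest bundle size. Counting rejection, type $j$ has $\sigma_j=|S_j|+1$ actions. The policy of [14] takes the one with the largest fluid entry, and rejects if it does not fit.

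**Theorem 3.** *If Definition 1 holds with $\sigma_j\kappa$ in place of $2\kappa$, then*
$$\mathbb E[\mathrm{Reg}]\le(\alpha+1)r_{\max}\sum_j\big(p_jc_j+\max\{\sigma_j,p_j\tau_j\}\big).$$

*Proof.* Capping all dual prices at $r_{\max}$ in (1) gives $\ell\le(\alpha+1)r_{\max}$. Part 2 of Lemma 1 holds with the same proof. If $\mu_j(t)\ge\sigma_j$, the selected action has fluid entry at least $\mu_j(t)/\sigma_j\ge1$, so it fits. Now count as in Theorem 2, with $\sigma_j\ge 2$ in place of $2$. ∎

This recovers the constant-regret conclusions of [14, Theorems 4 and 5]. For matching, $H$ is totally unimodular, so Proposition 2(b) below allows $\kappa=1$ in the one-norm, as in [14].

We do not claim the expression $r_{\max}\sum_jp_j(c_j+\tau_j)$ displayed in those two theorems. For bundles, an extra term is necessary. A single certain request for two units, with a budget of one, has $c_1=\tau_1=0$ but positive regret against the LP.

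## 6. Conclusions

Constant regret for the Fluid Bayes Selector follows from complementary slackness and the finiteness of the set of sign patterns. Degeneracy needs no separate treatment, because any choice of optimal solutions works. Lemma 1 holds for an arbitrary forecast $\mu$, so (5) also applies when forecasts are learned from data.

## Appendix A. Sharper Constants in the One-Norm

### A.1 The Size of $\kappa$

A *basic row* for an action $a$ is the row $v=(v^b,v^z)$ of $G^{-1}$ indexed by $a$, where $G$ is a basis of $H$ containing $H_a$. Thus $v'H_a=1$, and $v$ is orthogonal to the other columns of $G$. Let $\gamma$ be the largest value of $\|v^z\|_\infty$ over all actions and basic rows. The identity basis shows that $\gamma\ge1$.

We use a standard fact (compare [12]). *If $u'H_a>0$, some basic row $v$ for $a$ conforms to $u$*, meaning that each $v'H_k$ is zero or has the sign of $u'H_k$. Indeed, the conforming vectors with $v'H_a=1$ form a nonempty polyhedron. It contains no line, because $H$ has full row rank, and any vertex of it is a basic row.

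Call $K$ a *Lipschitz constant* if it has the property in [14, Proposition 2] for the one-norm. That is, for all real rewards and all $b,z,\hat z\ge0$, each optimal acceptance vector for $(b,z)$ is within $\ell_\infty$-distance $K\|z-\hat z\|_1$ of one for $(b,\hat z)$.

**Proposition 2.** *Let $D$ be the largest absolute value of a minor of $H$.*

- *(a) Under the hypotheses of Lemma 1(2), $x_a\le1+\gamma\|z-\mu\|_1$.*
- *(b) Under the same hypotheses, $x_a\le D\|z-\mu\|_1$.*
- *(c) Every Lipschitz constant $K$ satisfies $K\ge\gamma$.*

*Proof.* (a) In (4), use a basic row conforming to $u$. Then $v'H(x-e_a)\ge x_a-1$ and $v'Hy\le0$.

(b) The function $V$ is continuous, being a minimum over the compact set of capped prices. So $V(g)>sr_a+V(g-sH_a)$ for some $s\in(0,1)$. Take $y$ and $\pi^*$ optimal for $g-sH_a$. Then (2) still holds, and weak duality gives $u'H_a>0$.

Let $v$ be a conforming basic row, and let $q=|\det G|$. By Cramer's rule, $qv$ is an integer vector with entries at most $D$ in absolute value. We have $qv'h\ge qx_a$. Also $qv'g\le qs<q$, so $qv'g\le q-1$. Hence $D\|z-\mu\|_1\ge q(x_a-1)+1\ge x_a$.

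(c) Given $G$, put $\pi_l=0$ if $e_l$ is a rejection or unused-resource column of $G$, and $\pi_l=1$ otherwise. Give accept column $k$ the reward $\pi'H_k$ if it is in $G$, and $\pi'H_k-1$ if not. Then $\pi$ is dual feasible and tight exactly on $G$. So for $h$ in the interior of the cone of $G$, the optimum is unique and has $x_a=v'h$.

If $a$ is an acceptance, this gives $\|v^z\|_\infty\le K$. If $a$ rejects type $j$, then $x_a=z_j-x_j$, so $|v^z_k|\le K$ for $k\ne j$, while $v^z_j=1$. Finally $K\ge1$, since all demand is accepted when rewards are positive and budgets are ample. ∎

By (b), Theorem 2(2) holds in the one-norm with $\kappa=D$, which is $1$ for totally unimodular $A$. By (a) and (c), it holds with $\kappa=2K$ for every Lipschitz constant $K$, once $\max\{2,p_j\tau_j\}$ is replaced by $\max\{4,p_j\tau_j\}$.

We do not claim it with $\kappa$ equal to the least $K$. The argument in [14] also needs some slack here: it yields a hindsight entry of at least $0$ where at least $1$ is required.

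### A.2 Multinomial Arrivals

The constant $103$ in [14] is computed in the one-norm, from a tail bound stated for $t\ge\varepsilon^2n/20$. That range is too wide: for uniform $p$ and $t=n/2$, one always has $\|Z(t)-tp\|_1\ge t$. The regret bound is nevertheless true for every Lipschitz constant $K$, even with $K$ in place of $K^2$.

**Proposition 3.** *For binary $A$ and multinomial arrivals, $\mathbb E[\mathrm{Reg}]\le96\,\gamma\,d\,r_{\max}\sum_j1/p_j$.*

*Proof.* The last $d$ periods lose at most $d\,r_{\max}$ in total. Arrivals with $tp_j<2$ lose at most $2d\,r_{\max}$ per type in expectation. Together these losses are at most $3d\,r_{\max}\sum_j1/p_j$.

Fix $t>d$ and $j$ with $tp_j\ge2$, and condition on the past and on $\theta^t=j$. Use the notation of Lemma 1, with both $\pi=(\lambda,\beta)$ and $\pi^*$ capped. We have $x_a\ge tp_j/2$. Also $\ell\ge0$, because $y+e_a$ is feasible for $g$.

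Put $\Delta=Z(t)-tp$ and $\rho_k=x_k/(tp_k)\in[0,1]$. Obtain $\tilde x$ from $x$ by multiplying the two entries of each type $k\ne j$ by $Z_k(t)/(tp_k)$. Then
$$W:=H\tilde x-g=(\xi,-\Delta_je_j),\qquad\xi=\sum_{k\ne j}\rho_k\Delta_kA_k.$$
The support of $\tilde x$ lies in that of $x$, and $W=H(\tilde x-e_a)-Hy$. So (2), (3) and the choice of a conforming basic row give
$$x_a\ell\le u'W,\qquad\text{and}\qquad \ell>0\ \Longrightarrow\ S:=\max_vv'W\ge x_a-1,\tag{6}$$
where $v$ ranges over the basic rows for $a$.

*Size of the loss.* By strong duality, $\lambda'b\le t\,r_{\max}$ and $\lambda^{*\prime}b\le(t-1+d)r_{\max}$. Hence $\sum_i(\lambda_i^*-\lambda_i)^2b_i\le3t\,r_{\max}^2$.

Each $\xi_i$ is a sum of $t-1$ independent $[0,1]$-valued variables of some mean $q_i$, minus $tq_i$, where $tq_i\le b_i$. So $\mathbb E[\xi_i^2]\le(t-1)q_i+q_i^2\le b_i$. Cauchy–Schwarz over the $i$ with $b_i>0$ gives $\mathbb E[((\lambda^*-\lambda)'\xi)^2]\le3dt\,r_{\max}^2$. Also $\mathbb E[\Delta_j^2]\le t$. By (6),
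$$\mathbb E[\ell^2]^{1/2}\le\frac{(\sqrt{3d}+1)\sqrt t\,r_{\max}}{tp_j/2}\le\frac{5.5\,r_{\max}}{p_j}\sqrt{\frac dt}.\tag{7}$$

*Probability of a loss.* Write $v'W=f_v'\Delta$, where $f_v(j)=-v^z_j$ and $f_v(k)=\rho_kA_k'v^b$ for $k\ne j$. These vectors lie in a subspace of dimension at most $d+1$.

Their entries lie in $[-\gamma,\gamma]$. Indeed, if $G$ contains the accept column of $k\ne j$, then $A_k'v^b=-v_k^z$. Otherwise it contains the reject column of $k$, and exchanging the two gives a basis whose basic row has the same $v^b$.

Write $\Delta=(e_j-p)+Y$ as before. Choose a basis $(\phi_l)$ of the subspace that is orthonormal in $L^2(p)$. Then $f_v'\Delta\le2\gamma+\gamma\big(\sum_l(\phi_l'Y)^2\big)^{1/2}$ and $\mathbb E[(\phi_l'Y)^2]\le t$. Thus
$$\mathbb E[S]\le2\gamma+\gamma\sqrt{(d+1)t}.$$

We now use McDiarmid's inequality [11]. If changing one of $m$ independent variables changes a function by at most $c$, the function exceeds its mean by $s\ge0$ or more with probability at most $e^{-2s^2/(mc^2)}$. For $S$ we have $m=t-1$ and $c=2\gamma$.

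Put $w=p_j\sqrt t/(2\gamma)$ and $w_0=1+\sqrt{d+1}$. If $w>w_0$, then $\sqrt t>3$, and so $x_a-1-\mathbb E[S]\ge\gamma\sqrt t\,(w-w_0)$. By (6), in all cases,
$$\mathbb P[\ell>0]\le e^{-(w-w_0)_+^2/2}.\tag{8}$$

*Summation.* Combine (7) and (8) by Cauchy–Schwarz, and multiply by $p_j$. The resulting bound decreases in $t$, so its sum over $t$ is at most
$$5.5\,r_{\max}\sqrt d\int_0^\infty e^{-(w-w_0)_+^2/4}\,\frac{dt}{\sqrt t}=\frac{22\,\gamma\,r_{\max}\sqrt d}{p_j}\,(w_0+\sqrt\pi)\le\frac{93\,\gamma\,d\,r_{\max}}{p_j}.$$
Sum over $j$ and add the losses set aside at the start. ∎
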